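# RELAXATION OF FACILITATED SPIN MODELS IN LARGE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We consider the Fredrickson–Andersen $j$-spin facilitated model on $\mathbb Z^d$, started out of equilibrium. For any $j$ and any positive initial and equilibrium densities of facilitating sites, we prove that when $d$ is large the model converges exponentially fast, at a rate that does not depend on $d$, and that its mixing time in a box grows linearly with the side. When $j\sim\alpha d$, the mixing time of a box of fixed side passes from exponential to polynomial in $d$ at density $\alpha$.

**1. Introduction and results.** Let $1\le j\le d$ and $0<q<1$. The Fredrickson–Andersen $j$-spin facilitated model, or FA-$j$f, is the spin system on $\{0,1\}^{\mathbb Z^d}$ with the following rates at a site $x$:

- If at least $j$ nearest neighbors of $x$ are in state 1, then 0 flips to 1 at rate $q$, and 1 flips to 0 at rate $1-q$.
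- Otherwise the spin at $x$ does not flip.

Fredrickson and Andersen (1984) proposed it as a model of a glass-forming liquid. A spin 1 stands for a mobile region, and small $q$ means low temperature. [See Hartarsky and C. Toninelli (2025) for a general account of such kinetically constrained models.] The product measure $\mu_q$ with density $q$ is reversible. The model is not attractive, and for $j\ge2$ it is cooperative, in the sense that a finite set of 1's cannot leave a box that contains it.

We build the process from independent Poisson processes, two at each site: up marks arrive at rate $q$ and down marks at rate $1-q$. A mark is *legal* if its site has at least $j$ neighbors in state 1 when it arrives. A legal up mark sets the spin to 1, a legal down mark sets it to 0, and other marks are ignored. We write $\eta^\nu_t$ for the process with initial law $\nu$.

We also consider the process on $\{1,\dots,\ell\}^d$, with all outside spins fixed at 1. Let $\Delta_\ell(t)$ be the total variation distance between its law at time $t$ and $\mu_q$, maximized over initial configurations, and set
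$$t_{\rm mix}(\ell)=\inf\{t:\Delta_\ell(t)\le 1/4\}.$$

Cancrini, Martinelli, Roberto and Toninelli (2008) proved that the spectral gap is positive for every $q$. This does not control the process after a sudden change of temperature, since distinct product measures are mutually singular. The two basic conjectures out of equilibrium are that, for every $q$:

(A) the process started from $\mu_{q_0}$, with $q_0>0$, converges to $\mu_q$ exponentially fast;

(B) the mixing time is of order $\ell$.

[See Chapter 7 of Hartarsky and C. Toninelli (2025). The lower bound in (B) is their Proposition 3.12.]

For $j=1$ and large enough $q$, convergence was proved by Blondel et al. (2013) and by Mountford and Valle (2019). For $j\ge2$, the best result that we know of is due to Hartarsky and F. L. Toninelli (2024). They proved (A) and (B), for general constraints, when $q$ is sufficiently close to 1, depending on the model and, in (A), on $q_0$. Chleboun (2026) proved (B) throughout the open ergodic regime for oriented constraints, but FA-$j$f is not oriented. The duality method of Głuchowski and Menz (2026) concerns models with added noise, and excludes FA-$j$f with $j\ge2$.

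Our results allow $q$ to be small.

THEOREM 1.1. *For each $\varepsilon\in(0,1]$ there are $C,c\in(0,\infty)$, depending only on $\varepsilon$, with the following property. Suppose that $q_0\in(0,1]$ and*
$$d\min\{q,2q_0\}\ \ge\ \max\{(1+\varepsilon)j,\ C\log(2+dq)\}.\tag{1.1}$$
*Let $\nu$ be stochastically larger than $\mu_{q_0}$. Then, for every finite $V\subset\mathbb Z^d$ and $t\ge0$, the law of $\eta^\nu_t$ on $V$ is within total variation distance $3|V|e^{-ct}$ of $\mu_q$.*

THEOREM 1.2. *For each $\varepsilon\in(0,1]$ there are $C,c\in(0,\infty)$, depending only on $\varepsilon$, such that if*
$$dq\ge\max\{(1+\varepsilon)j,\ C\},\tag{1.2}$$
*then, for all $\ell\ge1$ and $t\ge0$,*
$$\Delta_\ell(t)\le\exp\big(Cd\ell\log(2+dq)-ct\big).$$

When $q_0\ge q/2$, and in particular whenever the system is cooled, (1.1) reduces to a condition of the form (1.2). So for fixed $j$ the density can be as small as a constant times $1/d$. Keeping the densities fixed instead, we obtain

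COROLLARY 1.1. *For any $j\ge1$, $q\in(0,1)$ and $q_0\in(0,1]$, both (A) and (B) hold in all sufficiently large dimensions.*

We do not prove the conjectures for all densities in a given dimension; see Section 6, item (4). The threshold $q=j/d$ in Theorem 1.2 does, however, mark a real change of behavior.

THEOREM 1.3. *Suppose that $j/d\to\alpha\in(0,1]$ as $d\to\infty$, and fix $q\in(0,\alpha)$ with $q\ne\alpha/2$. There is $c>0$ such that, for large $d$,*
$$t_{\rm mix}(\ell)\ge e^{cd}\qquad\text{if }4\le\ell\le e^{cd}.$$

For $q>\alpha$, by contrast, Theorem 1.2 gives $t_{\rm mix}(\ell)=O(\ell d\log d)$.

The proofs of Theorems 1.1 and 1.2 use the contour method of Toom (1980). Covering a path of disagreements by a chain of Toom contours is the strategy of Hartarsky and F. L. Toninelli (2024). What we add is a way to run this argument when 1's are rare and the errors are strongly dependent, with constants free of $d$. Theorem 1.3 uses the dangerous-site argument of Mountford and Schonmann (2009), which is related to ideas of Balogh, Bollobás and Morris (2009).

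Sections 2, 3 and 4 prove Theorems 1.1 and 1.2 together. Section 5 proves Theorem 1.3, and Section 6 collects some further remarks.

**2. Approach to the proofs of Theorems 1.1 and 1.2.** We treat two settings at once. In both, marks are placed on all of $\mathbb Z^d$, and $\xi$ is a configuration with law $\mu_{q_1}$, independent of the marks.

- *Setting I.* Here $\Lambda=\mathbb Z^d$, $q_1=\min\{q,q_0\}$, $K=d\min\{q,2q_0\}$ and $R_0=0$. An initial configuration is *admissible* if it lies above $\xi$.
- *Setting II.* Here $\Lambda=\{1,\dots,\ell\}^d$, $q_1=q$, $K=dq$ and $R_0=d\ell$. Spins outside $\Lambda$ are fixed at 1, and every initial configuration on $\Lambda$ is admissible.

In either case $K\le dq$ and $K\le 2dq_1$. Let $E_{x,t}$ be the event that some two admissible initial configurations lead to different spins at $x$ at time $t$.

PROPOSITION 2.1. *There are $C,c\in(0,\infty)$, depending only on $\varepsilon$, such that if $K\ge\max\{(1+\varepsilon)j,\,C\log(2+dq)\}$, then*
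$$\mathbb P(E_{x,t})\le3\exp\big(CR_0\log(2+dq)-ct\big),\qquad x\in\Lambda,\ t\ge0.$$

To deduce Theorem 1.1, choose initial configurations with laws $\nu$ and $\mu_q$, both above $\xi$ and independent of the marks, and sum over $x\in V$. To deduce Theorem 1.2, compare an arbitrary initial configuration with one of law $\mu_q$, sum over the $\ell^d$ sites, and enlarge $C$. The rest of this section reduces the proposition to two lemmas.

Choose $\delta,\gamma\in(0,1/8)$ and an integer $T\ge1$, depending only on $\varepsilon$, such that
$$(1-8\gamma)\,e^{-2\delta}(1-e^{-\delta T})\ \ge\ \kappa:=\frac{1+\varepsilon/2}{1+\varepsilon}.\tag{2.1}$$
Set
$$R=4T+2,\qquad \beta=160R,\qquad W=\lceil A\log(2+dq)\rceil,$$
where $A=A(\varepsilon)$ is a large constant, fixed in Section 4. Taking first $A$ and then $C$ large, we have $T\le W\le K$.

A *cell* is a pair $(x,n)\in\mathbb Z^d\times\{0,1,\dots\}$, and $n$ is its *level*. For $n\ge1$, the cell contains the marks at $x$ during $((n-1)\delta,n\delta]$, and it is *seeded* if one of them is an up mark. The cell $(x,0)$ contains no marks, and it is seeded if $\xi(x)=1$. Cells are seeded independently, each with probability at most $q$.

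DEFINITION (*Parents*). Let $n\ge1$. A neighbor $y$ of $x$ *supports* $(x,n)$ if there is $m$, with $\max\{0,n-T\}\le m<n$, such that $(y,m)$ is seeded and none of $(y,m),\dots,(y,n)$ contains a down mark. For the largest such $m$, we call $(y,m)$ a *parent* of $(x,n)$.

DEFINITION (*Defective cells*). A cell $(x,n)$ with $n\ge1$ is *defective* in each of the following cases:

(a) $n\le T$, and fewer than $j$ neighbors support it.

(b) $n>T$, and it is supported by fewer than $j$ of the sites $x+e_1,\dots,x+e_d$, or by fewer than $j$ of the sites $x-e_1,\dots,x-e_d$.

(c) $n\ge W$, and the cells $(x,n-W+1),\dots,(x,n)$ contain no marks.

DEFINITION (*Good and bad cells*). Cells whose site is outside $\Lambda$ are good. The cells of $\Lambda\times\{0\}$ are good in Setting I and bad in Setting II. For $x\in\Lambda$ and $n\ge1$, the cell $(x,n)$ is good if it is not defective and has at least $j$ good parents. Otherwise it is bad.

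For every admissible initial configuration,
$$\text{all marks in good cells with site in }\Lambda\text{ are legal.}\tag{2.2}$$
This follows by induction on the level. Indeed, let $(y,m)$ be a good parent of $(x,n)$. If $y\notin\Lambda$, its spin is always 1. Otherwise $y$ is in state 1 initially (if $m=0$) or receives a legal up mark in $(y,m)$ (if $m\ge1$), and no down mark follows up to time $n\delta$. In all cases $y$ is in state 1 throughout $((n-1)\delta,n\delta]$.

We now define a random graph $\mathcal G$ on the cells. Consider distinct cells $(x,n)$ and $(y,m)$ with $|n-m|\le W$.

- If $x=y$, they are joined by a *vertical* edge.
- If $\|x-y\|_1=1$, they are joined by a *short* edge.
- If $\|x-y\|_1=2$, we call them a *close pair*. They are joined by a *long* edge with probability $q$, independently of everything else.

There are no other edges. The *columns* of a set of cells are its components when only vertical edges are used. Fix $x\in\Lambda$ and $t>0$, and set $o=(x,\lceil t/\delta\rceil)$.

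DEFINITION (*Witnesses*). A *witness* is a pair of finite sets of cells $I\subset S$ with the following properties.

(W1) $S$ contains $o$ and is connected in $\mathcal G$. In Setting II we also allow $S$ to have two components, each meeting $\Lambda\times\{0\}$.

(W2) Every column of $S$, with at most one exception, contains a seeded cell.

(W3) The cells of $I$ are defective, and no two of them are adjacent in $\mathcal G$.

(W4) $t/(\delta W)\le|S|\le\beta(|I|+R_0)$.

Two features of this definition remove the dependence on $d$. First, by (W2), a step to a neighboring site comes with a factor $q$, so that it contributes $2dq$ rather than $2d$ to a Peierls sum. Second, the defects at a close pair are dependent, but joining all close pairs would create too many connected sets. The long edges are sparse enough to be counted, and yet a set with many close pairs is unlikely to avoid them.

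LEMMA 2.1 (Disagreement produces a witness). *Almost surely on $E_{x,t}$, either there is no mark at $x$ during $(0,t]$, or there is a witness.*

LEMMA 2.2 (Witnesses are rare). *If $A$ is large enough, there is $c=c(\varepsilon)>0$ such that the probability that a witness exists is at most $2\exp(2WR_0-ct)$.*

Together the lemmas give $\mathbb P(E_{x,t})\le e^{-t}+2\exp(2WR_0-ct)$, which implies Proposition 2.1.

**3. Disagreement produces a witness (proof of Lemma 2.1).** We begin with a deterministic lemma. It is a form of Toom's argument with two linear functionals, and the induction is in the manner of Berman and Simon (1988) and Gács (2021). [See also Swart, Szabó and Toninelli (2022).] We need a version that tolerates additional edges and produces an independent set of errors.

LEMMA 3.1 (Contours with many separated errors). *Let $G$ be a finite graph, and let $D_0\subset D$ be sets of vertices, with $D_0$ a possibly empty clique. Let $L_+,L_-$ be real functions on the vertices, and put $\Phi(u,v)=L_+(u)+L_-(v)$. Let $R\ge1$ and $R_0\ge0$. Suppose that:*

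(i) *The vertices outside $D$ can be listed so that each of them, $v$, has neighbors $v^+$ and $v^-$, possibly equal, that are in $D$ or earlier in the list, with $L_\pm(v^\pm)\ge L_\pm(v)+1$.*

(ii) *If $u$ and $v$ are equal or adjacent, then $|\Phi(u,v)|\le R$, except that for distinct $u,v\in D_0$ we only require $|\Phi(u,v)|\le R+R_0$.*

*Then, for any $a,b$ in the same component of $G$, there are a connected set $S\ni a,b$ with $|S\cap D_0|\le2$, and a set $I\subset S\cap D$ that is independent in $G$, such that*
$$|S|+\Phi(a,b)\le10R|I|-4R+R_0\mathbf 1_{\{S\cap D_0\ne\varnothing\}}.\tag{3.1}$$

PROOF. We start from the subgraph induced on $D$. Next we add the other vertices in the listed order, each $v$ together with its edges to $v^+$ and $v^-$. Finally we add the remaining edges one at a time. We show that the conclusion holds for each graph obtained along the way.

For the first graph, let $S=\{u_0,\dots,u_k\}$ be a shortest path from $a$ to $b$, and let $I=\{u_0,u_2,\dots\}$. The path has no chords, so $I$ is independent and $|S\cap D_0|\le2$. If $k\ge1$, then
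$$\Phi(a,b)=\sum_{i=1}^k\Phi(u_{i-1},u_i)-\sum_{i=1}^{k-1}\Phi(u_i,u_i).$$
So for every $k\ge0$, the left-hand side of (3.1) is at most $3R(k+1)+R_0\mathbf 1_{\{S\cap D_0\neq\varnothing\}}$. This is enough, since $3R(k+1)\le6R|I|\le10R|I|-4R$.

We will use the following gluing step. Suppose that $(S_1,I_1)$ serves for $(a,u)$ and $(S_2,I_2)$ serves for $(u',b)$, and that they lie in different components of the current graph. All edges within $D$ are already present. Hence $I_1\cup I_2$ is independent in $G$, and at most one of $S_1,S_2$ meets $D_0$. Since $\Phi(a,u)+\Phi(u',b)=\Phi(a,b)+\Phi(u',u)$, adding the two inequalities gives
$$|S_1\cup S_2|+\Phi(a,b)\le10R|I_1\cup I_2|-8R+|\Phi(u',u)|+R_0\mathbf 1_{\{(S_1\cup S_2)\cap D_0\ne\varnothing\}}.\tag{3.2}$$

Now suppose that a vertex $v$ is added, and that $a,b$ lie in its component. Set $a'=v^+$ if $a=v$, and $a'=a$ otherwise. Set $b'=v^-$ if $b=v$, and $b'=b$ otherwise. By (i), $\Phi(a,b)\le\Phi(a',b')$, with a difference of at least 1 if $v\in\{a,b\}$.

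If $a'$ and $b'$ were already connected, use the sets for $(a',b')$, adding $v$ to $S$ when $v\in\{a,b\}$. If not, then $a'$ was connected to $u$ and $b'$ to $u'$, where $\{u,u'\}=\{v^+,v^-\}$. Here
$$|\Phi(u',u)|=|\Phi(u',v)+\Phi(v,u)-\Phi(v,v)|\le3R.$$
Apply (3.2) to $a',b'$, and take $S=S_1\cup S_2\cup\{v\}$. Since $-8R+3R+1\le-4R$, we obtain (3.1).

When a remaining edge $uu'$ is added, the only new pairs $(a,b)$ are those that it connects for the first time. For these, (3.2) applies with $|\Phi(u',u)|\le R$. □

PROOF OF LEMMA 2.1. Fix two admissible initial configurations whose processes disagree at $(x,t)$, and suppose that there is a mark at $x$ during $(0,t]$.

*Tracing the disagreement.* Set $(x_1,t_1)=(x,t)$. Given a point $(x_i,t_i)$ of disagreement, let $g_i$ be the time of the last mark at $x_i$ in $(0,t_i]$ that lies in a good cell. Put $g_i=0$ if there is none. Define the *run*
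$$\rho_i=\{(x_i,n):\lceil g_i/\delta\rceil\le n\le\lceil t_i/\delta\rceil\}.$$
If $g_i=0$, stop.

Otherwise, by (2.2), the two spins at $x_i$ agree at time $g_i$. Let $t_{i+1}\in(g_i,t_i]$ be the next time at which they disagree. At that time $x_i$ has a mark that is legal in exactly one of the processes. So they disagree at time $t_{i+1}$ at some neighbor $x_{i+1}$ of $x_i$, and we continue from there. The cell of $\rho_i$ containing this mark is bad, and we call it the *link* of $\rho_i$. It is adjacent to the top cell of $\rho_{i+1}$. Moreover, $\rho_i$ contains a seeded cell, since without an up mark in $[g_i,t_i]$ both spins would be 0 at time $t_i$.

The expected number of backward sequences of $k$ marks in $(0,t]$, starting at $x$ and moving between neighbors, is at most $(2dt)^k/k!$. So almost surely the procedure stops, at a last run that reaches level 0.

Call a cell of a run *interior* if it is not one of the two ends. By the choice of $g_i$, a good interior cell contains no marks. In view of case (c) in the definition of defective cells, it follows that
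$$\text{among any }W\text{ consecutive interior cells of a run, one is bad.}\tag{3.3}$$
Every run but the last contains a bad cell, namely its link. The first run contains one even if it is also the last, because we assumed that there is a mark at $x$ during $(0,t]$.

*A contour for each run.* Define
$$L_\pm(y,n)=\pm(y_1+\dots+y_d)+2\max\{T-n,0\}.$$
Let $v=(y,n)$ be bad and not defective, with $n\ge1$. Then $v$ has fewer than $j$ good parents.

If $n>T$, it has at least $j$ parents at the sites $y+e_i$, and at least $j$ at the sites $y-e_i$. Choose a bad parent $v^+$ of the first kind and a bad parent $v^-$ of the second.

If $n\le T$, it has at least $j$ parents. Choose a bad one to serve as both $v^+$ and $v^-$. In this case the second term of $L_\pm$ increases by at least 2 when we pass to the parent. Thus in both cases $L_\pm(v^\pm)\ge L_\pm(v)+1$.

Suppose that $\rho_i$ contains a bad cell. Let $B$ be the finite set of cells that can be reached from the bad cells of $\rho_i$ by zero or more steps $v\mapsto v^\pm$. The cells of $B\setminus\rho_i$ are parents, and hence seeded. Let $D_0$ consist of the cells of $B$ at level 0, so that $D_0$ is empty in Setting I. Let $D$ consist of $D_0$ and the defective cells of $B$. Let $G$ be the subgraph of $\mathcal G$ induced on $B$, with edges added to make $D_0$ a clique. Listing $B\setminus D$ by increasing level, we see that the hypotheses of Lemma 3.1 hold, with $R$ and $R_0$ as in Section 2.

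Let $a$ and $b$ be the highest and lowest bad cells of $\rho_i$. By (3.3), they are connected in $G$ by vertical edges, and they lie within $W$ levels of the respective ends of the run. They are at the same site, so $\Phi(a,b)\ge0$. Let $S_i'$ be the connected set given by Lemma 3.1. Let $I_i$ be the corresponding independent set, with its element of $D_0$ removed if it has one. The cells of $I_i$ are defective. Since $R_0\ge1$ whenever $D_0\ne\varnothing$,
$$|S_i'|\le11R\big(|I_i|+R_0\mathbf 1_{\{S_i'\text{ meets level }0\}}\big).\tag{3.4}$$

As $S_i'$ connects $a$ to $b$, the ends of $\rho_i$ are at most $W(|S_i'|+1)$ levels apart. Form $S_i$ by adding to $S_i'$ the following cells of $\rho_i$:

- every $W$th cell, starting with the bottom one;
- the top cell;
- the link and one seeded cell, unless the run is the last.

Then
$$|S_i|\le2|S_i'|+5\le7|S_i'|.\tag{3.5}$$
At most one of the added clique edges lies within $S_i'$. So either $S_i$ is connected in $\mathcal G$, or we are in Setting II and it has two components, both meeting $\Lambda\times\{0\}$.

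If the last run has no bad cell, let its set $S_i$ consist of its two ends, which are adjacent by (3.3), and let $I_i=\varnothing$.

*Chaining the contours.* Say that two sets *touch* if they intersect or are joined by an edge of $\mathcal G$. Each $S_i$ touches $S_{i+1}$. Let $k$ be the first index for which $S_k$ meets level 0. Among the sequences of indices in $\{1,\dots,k\}$ that start at 1 and end at $k$, and in which consecutive sets touch, choose a shortest one. Sets that are not consecutive in this sequence do not touch.

Let $S$ be the union of the chosen sets $S_i$. Let $I$ be the union of the $I_i$ in the odd positions of the sequence, or of those in the even positions, whichever is larger. Properties (W1) and (W3) are now clear.

Every cell of $S$ is seeded or belongs to a chosen run. The cells of $S$ in a chosen run lie in a single column, and this column contains a seeded cell unless the run is the last. This gives (W2).

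The component of $o$ in $S$ reaches level 0, so $|S|\ge t/(\delta W)$. Among the chosen sets, only $S_k$ meets level 0. Hence (3.4) and (3.5) give
$$|S|\le77R(2|I|+R_0)+2.$$
Finally, (3.4) with $i=1$ shows that $|I|+R_0\ge1$. So $|S|\le160R(|I|+R_0)$, which completes (W4). □

**4. Witnesses are rare (proof of Lemma 2.2).** Set $c_1=\min\{\gamma,\varepsilon^2/100,\delta/3\}$.

LEMMA 4.1 (The cost of defects). *If $A$ is large enough, then every fixed finite set $I$ of cells satisfies (W3) with probability at most $e^{-c_1W|I|}$.*

PROOF. We first bound from below the probability $p_n$ that a given neighbor $y$ supports a cell of level $n$. Write $r=e^{-\delta}$. For $1\le k\le\min\{T,n\}$, consider the event that $(y,n-k)$ is the highest seeded cell at $y$ below level $n$, and that there is no down mark at $y$ at levels $n-k,\dots,n$. These events are disjoint, and each implies support. For $k<n$ the probability is
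$$(1-e^{-q\delta})\,e^{-q\delta(k-1)}\,e^{-(1-q)\delta(k+1)}\ \ge\ q(1-r)r^{k+1}.$$
For $k=n$ it is at least $q_1r^{n+1}$. Summing over $k$,
$$p_n\ge qr^2(1-r^T)\quad\text{if }n>T,\qquad\quad p_n\ge q_1r^2\quad\text{if }n\le T.\tag{4.1}$$

We may suppose that no two cells of $I$ are joined by a vertical or short edge, since otherwise (W3) is impossible. If $I$ contains at least $\gamma d|I|$ close pairs, then the probability that none of them carries a long edge is at most
$$(1-q)^{\gamma d|I|}\le e^{-\gamma W|I|},$$
because $dq\ge K\ge W$. The lemma holds in this case.

Otherwise, let $I'$ be the set of cells of $I$ that belong to fewer than $4\gamma d$ close pairs within $I$. Then $|I'|\ge|I|/2$. For $v=(z,n)\in I'$, discard each neighbor of $z$ that is also a neighbor of the site of a cell of $I$ close to $v$. Two distinct sites have at most two common neighbors, so fewer than $8\gamma d$ neighbors are discarded. Let $F_v$ be the event that $v$ is defective when support from discarded neighbors is ignored. If $v$ is defective, then $F_v$ occurs.

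The event $F_v$ depends only on cells with levels in $[n-W,n]$, at $z$ and at its retained neighbors. For distinct $v\in I'$ these sets of cells are disjoint. Indeed, if the levels differ by at most $W$, then the sites are at distance at least 2, and any common neighbors have been discarded. So the events $F_v$ are independent.

Each count of supporting neighbors that enters $F_v$ is binomial. By (2.1), (4.1) and the inequalities $K\le dq$ and $K\le2dq_1$, its mean $\lambda$ satisfies
$$\lambda\ge\kappa K\ge\max\{(1+\varepsilon/2)j,\ W/2\}.$$
In particular $j\le(1-\varepsilon/3)\lambda$. By Chernoff's bound, the count is below $j$ with probability at most $e^{-\varepsilon^2\lambda/18}$. Including case (c),
$$\mathbb P(F_v)\le2e^{-\varepsilon^2W/36}+e^{-\delta W}\le e^{-2c_1W}$$
for large $A$, since $W\ge A\log2$. It remains to multiply over $v\in I'$. □

PROOF OF LEMMA 2.2. Given a witness, choose a spanning tree of each column of $S$, and extend these to a spanning tree of each component of $S$. Call the resulting forest $F$. If $S$ has $m$ columns, the number $h$ of nonvertical edges of $F$ is at most $m-1$.

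Fix a possible value of $(S,I,F)$, with $|S|=s$, and let $h'$ be the number of long edges of $F$. A column of $k$ cells contains a seeded cell with probability at most $kq\le2^kq$. So (W2) has probability at most
$$m2^sq^{m-1}\le4^sq^h.$$

Condition on the down marks and the long edges. As functions of the independent indicators that cells are seeded, (W2) is increasing and (W3) is decreasing. By Harris's inequality they are conditionally negatively correlated. The event (W2) does not depend on the conditioning, so they are also negatively correlated unconditionally.

No edge of $F$ joins two cells of $I$. The presence of the long edges of $F$ is therefore independent of the intersection of (W2) and (W3). By Lemma 4.1, the fixed triple comes from a witness with probability at most
$$4^s\,q^{h+h'}\,e^{-c_1W|I|}.\tag{4.2}$$

We now sum over triples. One tree of $F$ is rooted at $o$. In Setting II there may be a second tree, rooted in $\Lambda\times\{0\}$. Since $1+\ell^d\le e^{d\ell}$, the roots can be chosen in at most $e^{R_0}$ ways in either setting. There are at most $4^s$ ordered rooted forests on $s$ vertices, and at most $2^s$ choices of $I$.

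It remains to choose the displacement along each edge. In (4.2), a short edge carries a factor $q$ and a long edge a factor $q^2$. There are $2d$ sites at distance 1 from a given site, and $2d^2$ at distance 2. So the weighted number of choices for each edge is at most
$$(2W+1)(1+2dq+2d^2q^2)\le6W(1+dq)^2.$$
Set $\Theta=192\,W(1+dq)^2$. By (W4), $|I|\ge s/\beta-R_0$. The probability that a witness exists is therefore at most
$$e^{R_0(1+c_1W)}\sum_{s\ge t/(\delta W)}\big(\Theta\,e^{-c_1W/\beta}\big)^s.\tag{4.3}$$

Let $c_2=c_1/(2\beta)$. We have $\Theta\le192\,We^{2W/A}$ and $W\ge A\log2$. So we can fix $A$, depending only on $\varepsilon$, such that $\Theta\le e^{c_2W}$. Then the ratio of the series in (4.3) is at most $e^{-c_2W}\le1/2$, and (4.3) is at most $2\exp(2WR_0-c_2t/\delta)$. □

**5. A frozen hypercube (proof of Theorem 1.3).** Let $\Lambda=\{1,\dots,\ell\}^d$ and $H=\{2,3\}^d$. Each site of $H$ has $d$ neighbors in $H$ and $d$ in $\Lambda\setminus H$. A site outside $H$ has at most one neighbor in $H$.

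The case $q<\alpha/2$ is simple. For $x\in H$, the ratio of the Dirichlet form of the function $\eta(x)$ to its variance is $P(\mathrm{Bin}(2d,q)\ge j)$, which is exponentially small in $d$. This ratio bounds the spectral gap from above, and $t_{\rm mix}(\ell)\ge(\log2)/\mathrm{gap}$.

Suppose from now on that $\alpha/2<q<\alpha$. Choose $\theta\in(0,q/2)$ with
$$q+4\theta<\alpha<2q-4\theta,$$
and set $M=\lfloor\theta d\rfloor$ and $\tau=\exp(\theta^2d/16)$. Start the process $(\eta_t)$ from 0 on $H$ and from $\mu_q$ on $\Lambda\setminus H$. Let $(\pi_t)$ have the same initial configuration and boundary spins, but let it ignore all marks in $H$ and obey all marks in $\Lambda\setminus H$.

A site of $H$ is *dangerous* if, at some time in $[0,\tau]$, it has at least $j-M$ neighbors in state 1 in $\pi_t$. A site of $\Lambda\setminus H$ is dangerous if, at some such time, it has fewer than $j+M$. Let $Q$ be the event that no site of $\Lambda$ has more than $M$ dangerous neighbors. The next two lemmas adapt Lemmas 3.1 and 3.2 of Mountford and Schonmann (2009).

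LEMMA 5.1 (Agreement off the dangerous set). *On $Q$, we have $\eta_t(x)=\pi_t(x)$ for all $t\le\tau$ and all sites $x$ that are not dangerous.*

PROOF. Consider the first mark that would break this, at a site $x$. Just before it, the numbers of neighbors of $x$ in state 1 in the two processes differ by at most $M$. Since $x$ is not dangerous, the mark is illegal if $x\in H$ and legal if $x\notin H$. Either way the two processes treat it alike. □

LEMMA 5.2 (Dangerous sites are spread out). *As $d\to\infty$, $\mathbb P(Q)\to1$, uniformly in $4\le\ell\le\exp(\theta^3d/16)$.*

PROOF. Fix $M+1$ sites of $\Lambda$ that are neighbors of one site. Each of them shares at most $2M$ neighbors with the others. Call its remaining neighbors private.

If one of these sites lies in $H$ and is dangerous, then at some time at least $j-3M$ of its private neighbors are in state 1. At any fixed time, the expected number is at most $qd$. If it lies outside $H$ and is dangerous, then at some time fewer than $j+M$ of its private neighbors are in state 1. At any fixed time, the expected number is at least $2qd-2M-1$.

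For large $d$, either event requires a deviation of at least $\theta d/2$ from the mean. By Hoeffding's inequality, this has probability at most $e^{-\theta^2d/4}$ at a fixed time. It suffices to check time 0 and the times of marks at the private neighbors. Conditioning on these times, without the types of the marks, does not change the product law of the spins. So the probability of a deviation during $[0,\tau]$ is at most
$$(1+2d\tau)e^{-\theta^2d/4}\le e^{-\theta^2d/8}$$
for large $d$. The $M+1$ deviation events depend on disjoint sets of sites, and are independent. Hence
$$\mathbb P(Q^c)\le\ell^d\,2^{2d}\exp(-\theta^3d^2/8),$$
which tends to 0 uniformly in the stated range. □

On $Q$, counting edges within $H$ shows that $H$ contains at most $M2^d/d$ dangerous sites. By Lemma 5.1, the proportion of 1's in $H$ at time $\tau$ is then at most $\theta<q/2$. Under $\mu_q$, the probability of such a small proportion tends to 0. Therefore $\Delta_\ell(\tau)\to1$, and Theorem 1.3 follows with $c=\theta^3/16$. □

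**6. Extensions, limitations, notes.**

(1) Sections 2–4 used only two facts about the constraint: it depends only on the spins at the nearest neighbors, and it is satisfied whenever at least $j$ of them are 1. Theorems 1.1 and 1.2 hold for every constraint with these properties, monotone or not. For instance, the modified FA-$k$f model, which asks for 1's in $k$ different coordinate directions, is covered with $j=2k-1$.

(2) The factor 2 in (1.1) cannot be increased. Suppose that $j/d\to\alpha$, and fix $q_0\ne q$ and $\theta>0$ with $2q_0+\theta<\alpha$. Start from $\mu_{q_0}$, and let $u(t)$ be the probability that the origin has had a legal mark by time $t$. A legal mark requires either $j-\theta d$ neighbors initially in state 1, or $\theta d$ neighbors that have already had a legal mark. By the inequalities of Hoeffding and Markov, for some $c'>0$ and large $d$,
$$u(t)\le\int_0^t\big(e^{-c'd}+2u(s)/\theta\big)\,ds.$$
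So $u(t)\to0$ as $d\to\infty$, for each fixed $t$, and no bound on the speed of convergence can be uniform in $d$.

(3) On a regular tree, FA-$j$f loses ergodicity at the critical density of bootstrap percolation [see Sellitto, Biroli and Toninelli (2005) and Martinelli and Toninelli (2013)]. For degree $2d$ and $j\sim\alpha d$, that density tends to $\alpha/2$ [Balogh, Peres and Pete (2006)]. For $\alpha<1$, Theorems 1.2 and 1.3 place the transition in the mixing time on the lattice at twice this value. The difference comes from the hypercube $H$, whose sites have only half of their neighbors outside it.

(4) In a given dimension, our results leave (A) open when (1.1) fails, and (B) open when (1.2) fails. In particular, they say nothing new about $d=2$ or $d=3$. Theorem 1.3 and item (2) do not contradict the conjectures, in which the constants may depend on $d$.
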